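\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Short-pulse and sine-Gordon hierarchies of a symmetric space]
{Liouville correspondence between the short-pulse and sine-Gordon hierarchies of a symmetric space}
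\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a short-pulse hierarchy to every Riemannian symmetric space and prove that it is in Liouville correspondence with the sine-Gordon hierarchy of that space. In rank $r\ge2$ a reciprocal transformation alone cannot achieve this, and we follow it by a hyperbolic deformation. The resulting invertible map splits a potential into $r-1$ functions, which all flows leave fixed, and a sine-Gordon potential. It matches all positive and negative flows and all Hamiltonians, in reverse order. The theorems of Kang and Liu are the case of $\mathfrak{sl}(2,\R)$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the relation between two hierarchies attached to a Riemannian symmetric space, with Cartan decomposition $\fg=\fk\oplus\fp$, and to a regular unit vector $E\in\fp$. The first contains the short-pulse (SP) system
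\begin{equation}\label{sp}
u_{xt}=\ad_E^2u+\pi[u_x,[E,u]]+\tfrac12\big(|[E,u]|^2u_x\big)_x ,
\end{equation}
where $u$ takes values in $E^\perp\subset\fp$ and $\pi$ is the orthogonal projection onto $E^\perp$. The second contains the symmetric space sine-Gordon (SG) system \cite{bps,ter2}
\begin{equation}\label{sg}
(g^{-1}g_y)_\tau=[E,g^{-1}Eg],
\end{equation}
as well as the $N$-wave and modified KdV systems of the same space. For $\fg=\mathfrak{sl}(2,\R)$ these are the equations $u_{xt}=u+\frac16(u^3)_{xx}$ and $Q_{y\tau}=\sin Q$.

Sch\"afer and Wayne \cite{sw} derived the scalar SP equation as a model of few-cycle optical pulses. Sakovich and Sakovich \cite{ss} found its Lax pair and its transformation to the SG equation, and Brunelli \cite{bru} constructed its hierarchy. For $\fg=\mathfrak{so}(1,d+1)$, system \eqref{sp} is the vector equation $u_{xt}=u+\frac12(|u|^2u_x)_x$ of Matsuno \cite{mat}, which includes Feng's complex and coupled complex SP equations \cite{feng}. Matrix versions with an algebraic constraint appear in \cite{dm}. In hodograph variables, \eqref{sp} is a reduction of the coupled dispersionless system of Kakuhata and Konno \cite{kk}. For $\fg=\mathfrak{sl}(N,\R)$ with $N\ge3$, the unknown is a symmetric matrix whose entries have their own dispersion coefficients and interact quadratically.

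Liouville correspondences between entire hierarchies were obtained by McKean \cite{mc} and Lenells \cite{len} for the Camassa--Holm and KdV equations. Kang, Liu, Olver and Qu \cite{kloq1,kloq2} treated the modified and several two-component Camassa--Holm systems. Fran\c{c}a, Gomes and Zimerman \cite{fgz} related the flows of the $\mathfrak{sl}(2)$ WKI and AKNS hierarchies by a gauge and a reciprocal transformation. The result closest to ours is that of Kang and Liu \cite{kl}. They showed that
\begin{equation}\label{scalar}
y=\int^x\sqrt{1+u_x^2},\qquad \tan Q=u_x,\qquad \tau=t
\end{equation}
carries the $(n+1)$th scalar SP flow to the $(1-n)$th SG flow for every $n\in\Z$, and that the Hamiltonians satisfy $\mathcal H_{-n}=-\bar{\mathcal H}_n$.

These SP correspondences depend on a special feature of the spectral problem
\begin{equation}\label{iso}
\Psi_x=\lambda(E+u_x)\Psi .
\end{equation}
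The eigenvalues of $E+u_x$ are fixed multiples of one function, which can be absorbed into $y$. The gauge equivalence of \cite{zt,ggk} then applies. In rank $r\geq2$ the eigenvalues depend on $r$ independent functions. Their ratios are unaffected by a change of $x$ or by a $\lambda$-independent gauge transformation. Hence no Liouville transformation of the classical kind produces a constant leading coefficient, unless $r-1$ constraints are imposed on $u$.

Our aim is to establish the correspondence in every rank without such constraints. We integrate the whole vector of eigenvalues, which gives a curve in a Cartan subspace. We then deform this curve into a straight line and transport the rest of the potential along with it. The deformation equation is the pull-back to a strip of Terng's $U/K$-system \cite{ter1}. For that system, the Cauchy problem on a line, the analytic Cauchy problem on a curve and the conservation laws are discussed in \cite{ter1,tw}; we prove directly the estimates needed here. We also use the formal diagonalization of Drinfeld and Sokolov \cite{ds}, a form of Tu's trace identity \cite{tu} and Magri's involution argument \cite{mag}. The new results are Theorems \ref{t1} and \ref{t2}.

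The paper is arranged as follows. Section 2 defines the two hierarchies and states the main results. In Section 3.1 we construct the transformation and compare the spectral problems, and in Section 3.2 we match the flows. Section 4 is devoted to the conservation laws.

\section{Preliminaries and main results}

Let $\fg$ be a Lie algebra of real matrices closed under transposition, and let $\fk$ and $\fp$ consist of its skew-symmetric and symmetric elements. The connected group $\mathsf K$ with Lie algebra $\fk$ is assumed compact. This covers all symmetric spaces of non-compact type, hence by duality those of compact type, and it allows a Euclidean factor. We use the invariant form $\la X,Y\ra=\nu\operatorname{tr}XY$, with $\nu>0$ fixed, and the norm $|X|^2=\la X,X^T\ra$.

Fix a maximal abelian subspace $\fa\subset\fp$, of dimension $r$, an open Weyl chamber $\fa^+$ and a unit vector $E\in\fa^+$. Let $\mathsf M$ be the centralizer of $\fa$ in $\mathsf K$ and $\fm$ its Lie algebra. Write
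\[
\fp=\fa\oplus\fq,\qquad \fk=\fm\oplus\fl,\qquad \fg_0=\fa\oplus\fm,\qquad \fg_0^\perp=\fq\oplus\fl
\]
for the orthogonal decompositions, and $\pi_\fq$ for the projection onto $\fq$. Note that $[\fg_0,\fg_0^\perp]\subset\fg_0^\perp$. We need three classical facts \cite{hel,kos}.
\begin{enumerate}
\item[(A)] For $a\in\fa^+$, the operator $\ad_a$ has kernel $\fg_0$ and maps $\fq$ and $\fl$ bijectively onto each other. There is an orthogonal decomposition $\fq=\bigoplus_\alpha\fq_\alpha$ over the positive roots, with $\ad_a\ad_c=\alpha(a)\alpha(c)$ on $\fq_\alpha$ for $c\in\fa$.
\item[(B)] The map $(k\mathsf M,a)\mapsto\Ad_ka$ is a diffeomorphism of $\mathsf K/\mathsf M\times\fa^+$ onto the set $\fp_{\rm reg}$ of regular elements. The complement of $\fp_{\rm reg}$ has codimension at least two.
\item[(C)] $\la\Ad_ka,E\ra\le\la a,E\ra$ for $k\in\mathsf K$ and $a\in\fa^+$.
\end{enumerate}

Let $\cS$ be the Schwartz class on $\R$. Let $\cS_-$ be the class of smooth functions which, with all their derivatives, decay rapidly at $-\infty$ and grow at most polynomially at $+\infty$. Differentiation is invertible on $\cS_-$, with inverse $\partial^{-1}=\int_{-\infty}^x$. This fixes all constants of integration.

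A \emph{potential} is a map $S:\R\to\fp_{\rm reg}$ with $S-E\in\cS$. By (B) it can be written in exactly one way as
\begin{equation}\label{frame}
S=\Ad_ga,\qquad a\in\fa^+,\quad g\in\mathsf K,\quad g(-\infty)=1,\qquad U:=-g^{-1}g_x\in\fl .
\end{equation}
Indeed, the $\fm$-component of $g^{-1}g_x$ can be removed by a right factor with values in $\mathsf M$. By (A) we have $U=[a,q]$ for a unique $q\in\fq$. Thus potentials correspond bijectively to pairs $(a,q)$ with $a-E,\,q\in\cS$ that are \emph{closed}, meaning that $g(+\infty)\in\mathsf M$. Put $D=\partial-\ad_U$, so that $\partial\Ad_g=\Ad_gD$.

Both hierarchies come from one two-sided recursion.

\begin{lemma}\label{chain}
For each potential $S$ and each $b\in\fa$ there is a unique sequence of $\fg$-valued functions $R_j=R_j^b\in\cS_-$, $j\in\Z$, such that
\begin{equation}\label{R}
\partial R_j=[S,R_{j-1}],\qquad R_0=\Ad_gb-b .
\end{equation}
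Equivalently, the functions $W_j=\Ad_g^{-1}R_{-j}$ satisfy
\begin{equation}\label{W}
DW_j=[a,W_{j+1}],\qquad W_0=b-\Ad_g^{-1}b .
\end{equation}
The even terms lie in $\fp$, the odd terms lie in $\fk$, and $W_1=[b,q]$. For $j\le0$, $R_j$ is a local function of $S$ and belongs to $\cS$. Moreover, a solution in $\cS_-$ of the recursion in \eqref{R} or \eqref{W} vanishes identically if one of its terms does.
\end{lemma}

\begin{proof}
Suppose that $DZ_j=[a,Z_{j+1}]$ for all $j$, with $Z_j\in\cS_-$ and $Z_i=0$. Then $\Ad_gZ_{i-1}$ is constant, hence zero. Also $Z_{i+1}\in\fg_0$, and the $\fg_0$-component of the next equation reads $\partial Z_{i+1}=0$, so $Z_{i+1}=0$. This proves the last assertion and uniqueness. The parity statement follows because $(-1)^jW_j^T$ also solves \eqref{W}.

The terms $R_j$ with $j\ge1$ are obtained by integration. For the others we follow \cite{ds}. Let $L=\partial-\lambda a-U$ and $T=\sum_{j\ge1}\lambda^{-j}T_j$ with $T_j\in\fg_0^\perp$. The $\fg_0^\perp$-components of $e^{-\ad T}L$ vanish precisely when
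\begin{equation}\label{T}
T_1=-q,\qquad [a,T_{j+1}]=\partial T_j+N_j\quad(j\ge1),
\end{equation}
where $N_j$ consists of brackets that are at least quadratic in $U$, $T_i$ and $\partial T_i$, $i\le j$. These equations determine $T$. Assign the weight $k+1$ to $\partial^kq$. By induction, $T_j$ is a polynomial in $q$ and its derivatives, with no constant term and with monomials of weight at most $j$. Its coefficients are smooth functions of $a$ and its derivatives.

Since $b$ is central in $\fg_0$, it commutes with $e^{-\ad T}L$. Therefore
\begin{equation}\label{dress}
e^{\ad T}b=b+\sum_{j\ge1}\lambda^{-j}W_j
\end{equation}
commutes with $L$, which is \eqref{W} for $j\ge0$. The $W_j$ in \eqref{dress} lie in $\cS$, and $W_0\in\cS$ by closedness. Near any point, $S$ determines $g$ up to a constant right factor in $\mathsf M$. The construction is $\mathsf M$-equivariant, so $R_j$ is local for $j\le0$.
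\end{proof}

We call a potential \emph{admissible of order $n$} if $R_j^b\in\cS$ for all $j\le2n$ and all $b\in\fa$. For $n\le0$ this always holds. For the scalar SP equation and $n=1$ it means that $u\in\cS$ and $\int u=0$.

The phase space of the SP hierarchy is
\[
\mathcal U=\{u\in\cS_-:\ u\in E^\perp,\ \ S=E+u_x\text{ is a potential}\}.
\]
The regularity of $E+u_x$ is an open condition and, by the codimension statement in (B), a generic one. For $b\in\fa$ and $n\in\Z$ we define the flows and Hamiltonians
\begin{equation}\label{hie-sp}
u_t=K^b_{n+1}[u]:=R_{2n}-\la E,R_{2n}\ra S,\qquad
\mathcal H^b_n(u)=-\frac1{2n+1}\int\la R_{2n},S\ra\dd x .
\end{equation}
The functional is defined when $u$ is admissible of order $n$. For $b=E$ one finds $R_1=[E,u]$ and $\la E,R_2\ra=-\frac12|[E,u]|^2$. Hence the $x$-derivative of $u_t=K_2^E$ is \eqref{sp}. We shall also use the formally skew operators
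\begin{equation}\label{ops}
\mathcal K\xi=\partial_x^{-1}\xi+u_x\,\partial_x^{-1}\la u_x,\xi\ra,\qquad
\mathcal W\xi=\pi\big[S,\partial_x^{-1}[S,\xi]\big]
\end{equation}
on $E^\perp$-valued functions.

The phase space $\bar{\mathcal U}$ of the SG hierarchy consists of all $\bar q(y)$ such that $(E,\bar q)$ is a closed pair. We put a bar on the objects attached to this pair, and set
\begin{equation}\label{hie-sg}
\bar q_\tau=\bar K_m^b[\bar q]:=\pi_\fq\bar W_{2m},\qquad
\bar{\mathcal H}^b_m(\bar q)=\frac1{1-2m}\int\la\bar W_{2m},E\ra\dd y,\qquad m\in\Z .
\end{equation}
For $m\geq1$ these are the standard constant-coefficient flows of the symmetric space \cite{ter1,ter2}. The case $m=1$ is the $N$-wave system and $m=2$ is the modified KdV system. For $m=0$ and $b=E$ we obtain \eqref{sg}.

The transformation between the hierarchies has two steps. Given $u\in\mathcal U$, write $E+u_x=\Ad_g\hat a$ as in \eqref{frame}, with associated pair $(\hat a,q)$. By (C), $\la\hat a,E\ra\ge1$. The first step is the reciprocal transformation
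\begin{equation}\label{step1}
y=x+\partial_x^{-1}\big(\la\hat a,E\ra-1\big),\qquad \tau=t,\qquad
w=\partial_y^{-1}\Big(\frac{\hat a}{\la\hat a,E\ra}-E\Big).
\end{equation}
The function $w$ has $r-1$ components and belongs to
\[
\mathcal C=\{w\in\cS_-:\ w\in\fa\cap E^\perp,\ \ w_y\in\cS,\ \ E+w_y\in\fa^+\}.
\]
In the second step we regard $q$ as a function of $y$ and take it as the data at $s=1$ for
\begin{equation}\label{step2}
[a,q_s]=[w,q_y]-\big[[a,q],[w,q]\big],\qquad a=E+sw_y,\qquad (y,s)\in\R\times[0,1].
\end{equation}
Lemma \ref{strip} shows that this system is uniquely solvable from either side of the strip. We define
\begin{equation}\label{liou}
\mathcal L(u)=(w,\bar q),\qquad \bar q=q|_{s=0}.
\end{equation}
Let $\mathcal V$ be the set of $(w,\bar q)\in\mathcal C\times\bar{\mathcal U}$ for which the solution of \eqref{step2} with $q|_{s=0}=\bar q$ satisfies $\la\Ad_ga,E\ra>0$ on $s=1$. This set contains $\mathcal C\times\{0\}$, so every $w$ occurs.

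A path in $\mathcal U$, $\mathcal C$ or $\bar{\mathcal U}$ is called smooth if $u_x$, $w_y$ or $\bar q$, respectively, is a smooth map into $\cS$. By a solution we mean a smooth path satisfying the equation.

\begin{theorem}\label{t1}
The Liouville transformation $\mathcal L$ is a bijection from $\mathcal U$ onto $\mathcal V$, and both $\mathcal L$ and $\mathcal L^{-1}$ preserve smooth paths. For every $b\in\fa$ and $n\in\Z$, a smooth path $u(t)$ solves $u_t=K^b_{n+1}[u]$ if and only if its image $(w,\bar q)$ satisfies
\[
w_\tau=0,\qquad \bar q_\tau=\bar K^b_{1-n}[\bar q].
\]
\end{theorem}

Thus the SP hierarchy is conjugate to the product of the SG hierarchy with a trivial system. The next theorem treats the Hamiltonians. Variational derivatives are taken along smooth paths on which the functional is defined, with the conventions
\[
\delta\mathcal H=\int\Big\la\frac{\delta\mathcal H}{\delta u},\delta u\Big\ra\dd x,\qquad
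\delta\bar{\mathcal H}=\int\Big\la\frac{\delta\bar{\mathcal H}}{\delta\bar g},\bar g^{-1}\delta\bar g\Big\ra\dd y .
\]

\begin{theorem}\label{t2}
Let $\mathcal L(u)=(w,\bar q)$, $b,c\in\fa$ and $n,m,k\in\Z$.
\begin{enumerate}
\item[(i)] The potential of $u$ is admissible of order $n$ if and only if that of $\bar q$ is. In that case
\[
\mathcal H^b_n(u)=-\bar{\mathcal H}^b_{-n}(\bar q).
\]
\item[(ii)] These functionals generate the flows. The function $\pi\partial_xR^b_{2n}$ represents $\delta\mathcal H_n^b/\delta u$, and
\[
K^b_{n+1}=\mathcal K\frac{\delta\mathcal H^b_n}{\delta u},\qquad
\mathcal WK^b_n=\frac{\delta\mathcal H^b_n}{\delta u},\qquad
[E,\bar K_m^b]=\frac{\delta\bar{\mathcal H}^b_m}{\delta\bar g}.
\]
\item[(iii)] $\mathcal H_n^b$ is constant along every solution of $u_t=K^c_{k+1}[u]$ that is admissible of orders $n$ and $n+k$.
\end{enumerate}
\end{theorem}

To recover the results of \cite{kl}, take $\fg=\mathfrak{sl}(2,\R)$, $\nu=2$, $b=E=\frac12\sigma_3$, $F=\frac12\sigma_1$ and $J=[E,F]$, where $\sigma_i$ are the Pauli matrices. Identify $uF$ with $u$. Then $\mathcal C=\{0\}$, so the second step is trivial. We have $g=e^{-QJ}$ and $\bar q=Q_yF$, and \eqref{step1} becomes \eqref{scalar}. The set $\mathcal V$ is given by $\cos Q>0$.

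On the SP side, $K_1=u_x$, $\mathcal K=\partial_x^{-1}+u_x\partial_x^{-1}u_x$ and $\mathcal W^{-1}=\partial_x$. These are the seed and the Hamiltonian pair of \cite{kl}. On the SG side, write $\bar W_{2m-1}=k_mJ$. Then \eqref{hie-sg} reads $Q_\tau=k_m$, and \eqref{W} gives
\[
k_1=Q_y,\qquad k_{m+1}=(\partial_y^2+Q_y\partial_y^{-1}Q_y\partial_y)k_m,
\]
which is the recursion of \cite{kl}. Hence Theorems \ref{t1} and \ref{t2} contain both main theorems of that paper.

We do not claim that the Cauchy problem for the time flows is solvable for all data. The Jacobi identities for the operators \eqref{ops} are not needed and are not examined here.

\section{The correspondence between the two hierarchies}

\subsection{A Liouville transformation between the spectral problems}

For a function $q$ on the strip, put
\[
U=[a,q],\qquad V=[w,q],\qquad D_y=\partial_y-\ad_U,\qquad D_s=\partial_s-\ad_V .
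\]
Since $a_s=w_y$ and $[a,w]=0$, we always have
\begin{equation}\label{Da}
D_sa=D_yw .
\end{equation}
Equation \eqref{step2} is the zero curvature condition
\begin{equation}\label{zc}
U_s-V_y+[U,V]=0,
\end{equation}
which implies $[D_s,D_y]=0$.

\begin{lemma}\label{strip}
Let $w\in\mathcal C$ and $s_0\in\{0,1\}$, and let $(a(\cdot,s_0),q_0)$ be a closed pair. Then \eqref{step2} has a unique solution $q\in C^\infty([0,1],\cS)$ with $q|_{s=s_0}=q_0$. It depends smoothly on any parameter on which $w$ and $q_0$ depend smoothly. The pair $(a,q)$ is closed for every $s$, and its frame $g$ and its sequence $W_j$ satisfy
\begin{equation}\label{sflow}
g^{-1}g_s=-V,\qquad D_sW_j=[w,W_{j+1}],\qquad \partial_s\la W_j,a\ra=\partial_y\la W_j,w\ra
\end{equation}
for all $b\in\fa$ and $j\in\Z$.
\end{lemma}

\begin{proof}
\emph{Local solvability.} For $X\in\fm$, the operator $\ad_X$ is skew on $\fq$ and commutes with the symmetric operator $\ad_a\ad_w$. Hence
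\[
\la X,[U,V]\ra=-\la\ad_Xq,\ad_a\ad_wq\ra=0,
\]
so the right side of \eqref{step2} lies in $\fl$. Because $\fa^+$ is convex, $a$ stays in a compact subset of $\fa^+$. By (A), equation \eqref{step2} is therefore equivalent to
\begin{equation}\label{diag}
\partial_sq_\alpha-\frac{\alpha(w)}{\alpha(a)}\,\partial_yq_\alpha=B_\alpha(q,q).
\end{equation}
Here the $B_\alpha$ are quadratic, and all coefficients are bounded together with their derivatives.

This is a diagonal semilinear hyperbolic system. Integration along characteristics gives a unique local solution, depending smoothly on parameters \cite[Ch.~V]{ch}. Each function $(1+y^2)^l\partial_y^kq$ solves a linear transport system whose coefficients are controlled by $\|q\|_\infty$ and whose source involves lower derivatives only. By Gronwall's inequality, the solution stays in $\cS$ and can be continued as long as $\|q\|_\infty$ is bounded. The same argument applies to derivatives with respect to a parameter.

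\emph{The identities.} We work on the interval of existence. The Maurer--Cartan equation gives $D_y(g^{-1}g_s)=-U_s$, while $D_yV=U_s$ by \eqref{zc}. So $\Ad_g(g^{-1}g_s+V)$ is independent of $y$. It vanishes at $-\infty$, which proves the first identity. In particular $g(+\infty,s)$ does not depend on $s$, and closedness is preserved.

Let $Z_j=D_sW_j-[w,W_{j+1}]\in\cS_-$. From \eqref{W}, \eqref{Da} and \eqref{zc} we obtain
\[
D_yZ_j=D_s[a,W_{j+1}]-[D_yw,W_{j+1}]-[w,[a,W_{j+2}]]=[a,Z_{j+1}].
\]
Since $D_s(\Ad_g^{-1}b)=0$, we also have $Z_0=[b,V]-[w,[b,q]]=0$. Lemma \ref{chain} gives $Z_j=0$ for all $j$, which is the second identity. Finally,
\[
\partial_s\la W_j,a\ra=\la W_j,D_sa\ra=\la W_j,D_yw\ra=\partial_y\la W_j,w\ra .
\]

\emph{The a priori bound.} Take $b=E$. By \eqref{sflow}, the integrals of $\la W_2,a\ra$ and $\la W_4,a\ra$ do not depend on $s$. As $\la[T,E],a\ra=0$, we have
\[
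\la e^{\ad T}E,a\ra=\la E,a\ra-\tfrac12\la[E,T],[a,T]\ra+O(T^3).
\]
By \eqref{T}, the parts of $T_1,T_2,T_3$ that are linear in $q$ are
\[
T_1=-q,\qquad T_2'=-\ad_a^{-1}q_y,\qquad T_3'=\ad_a^{-1}\partial_yT_2' .
\]
It follows that $\la W_2,a\ra=\frac12\sum_\alpha\alpha(E)\alpha(a)|q_\alpha|^2$. Hence $\|q\|_2$ is bounded.

The quadratic part of $\la W_4,a\ra$ is
\[
-\tfrac12\la[E,T_2'],[a,T_2']\ra-\la[E,T_1],[a,T_3']\ra .
\]
Each of these two pairings has the integral $\int\sum_\alpha\frac{\alpha(E)}{\alpha(a)}|\partial_yq_\alpha|^2\dd y$, the second after one integration by parts. The remaining monomials have degree at least three and weight at most four. Therefore
\[
\int\la W_4,a\ra\dd y=-\frac32\int\sum_\alpha\frac{\alpha(E)}{\alpha(a)}|\partial_yq_\alpha|^2\dd y
+\int O\big(|q|^3+|q|^2|q_y|+|q|^4\big)\dd y .
\]
Using $\|q\|_\infty^2\le\|q\|_2\|q_y\|_2$, we conclude that $\|q_y\|_2^2\le C(1+\|q_y\|_2^{3/2})$ with $C$ independent of $s$. So $\|q\|_\infty$ is bounded, and the solution exists on all of $[0,1]$.
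\end{proof}

For $\lambda\in i\R$, let $\Psi$ be the solution of \eqref{iso} with $e^{-\lambda xE}\Psi\to1$ at $-\infty$. The scattering matrix $\mathbf T(\lambda)$ is the limit of $e^{-\lambda xE}\Psi$ at $+\infty$. Define $\bar{\mathbf T}(\lambda)$ in the same way for the SG spectral problem $\Phi_y=(\lambda E+[E,\bar q])\Phi$.

\begin{proposition}\label{bij}
The map $\mathcal L:\mathcal U\to\mathcal V$ is a bijection, and it preserves smooth paths in both directions. Moreover,
\[
\mathbf T(\lambda)=g(+\infty)\,e^{\lambda d}\,\bar{\mathbf T}(\lambda),\qquad d=\int(\hat a-E)\dd x .
\]
\end{proposition}

\begin{proof}
Since $y_x\ge1$ and $y_x-1\in\cS$, the map $x\mapsto y$ is a diffeomorphism of $\R$ preserving $\cS$ and $\cS_-$. In the variable $y$, the function $\Gamma=S/y_x=\Ad_g(E+w_y)$ is a potential with pair $(E+w_y,q)$, and $\la\Gamma,E\ra=x_y>0$.

Conversely, let $(E+w_y,q)$ be a closed pair whose potential $\Gamma$ satisfies $\la\Gamma,E\ra>0$. Put
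\begin{equation}\label{inv}
\gamma=yE+\partial_y^{-1}(\Gamma-E),\qquad x=\la\gamma,E\ra,\qquad u=\pi\gamma .
\end{equation}
Then $y\mapsto x$ is a diffeomorphism and $E+u_x=\Gamma/x_y$, so $u\in\mathcal U$. Also $\la\hat a,E\ra=1/x_y$, so \eqref{inv} inverts \eqref{step1}. For fixed $w$, Lemma \ref{strip} gives a bijection between the closed pairs at $s=1$ and those at $s=0$. All these operations preserve smooth paths. This proves the first assertion.

Now let $z=yE+sw$, so that $z_y=a$ and $z_s=w$. Let $\tilde U$ and $\tilde V$ be the conjugates of $U$ and $V$ by the unitary matrix $e^{-\lambda z}$. By \eqref{Da} and \eqref{zc}, they again satisfy \eqref{zc}. Let $X$ solve $X_y=\tilde UX$ with $X(-\infty,s)=1$. Then $X_s-\tilde VX$ solves the same equation and vanishes at $-\infty$, so it is zero. Thus $X(+\infty,s)$ is independent of $s$.

At $s=0$ this limit is $\bar{\mathbf T}$. At $s=1$ we have $\Psi=g\,e^{\lambda z}X$ and $z-xE=\partial_x^{-1}(\hat a-E)$. The formula follows because $g(+\infty)$ commutes with $\fa$.
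\end{proof}

\subsection{The correspondence between the flows}

We treat the two steps separately. The recursion \eqref{R} is covariant under a change of the independent variable. Hence the sequence $R_j$ of $\Gamma$ is that of $S$, expressed in terms of $y$.

\begin{lemma}\label{recip}
Let $u(t)$ be a smooth path in $\mathcal U$, and let $w$ and $q$ be obtained from it by \eqref{step1}. Put $m=1-n$. The following statements are equivalent, where $\partial_\tau$ is taken at fixed $y$:
\begin{enumerate}
\item[(a)] $u_t=K^b_{n+1}[u]$;
\item[(b)] the curve $\gamma=xE+u$ satisfies $\gamma_\tau=R_{2n}$;
\item[(c)] $w_\tau=0$ and $q_\tau=\pi_\fq W_{2m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\gamma_y=\Gamma$ and $\gamma_\tau=u_t+x_\tau S$. Both sides of (a) lie in $E^\perp$, and $\la S,E\ra=1$. So (a) holds if and only if $\gamma_\tau-R_{2n}=f\Gamma$ for some scalar function $f\in\cS_-$.

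Put $a=E+w_y$ and $Y=g^{-1}g_\tau+W_{2m-1}$, so that $Y\in\cS_-$ takes values in $\fk$. By \eqref{R},
\begin{equation}\label{key}
\Ad_g^{-1}\partial_y(\gamma_\tau-R_{2n})=a_\tau+[Y,a].
\end{equation}
On the other hand,
\[
\Ad_g^{-1}\partial_y(f\Gamma)=(fa)_y-f[U,a].
\]
If these two expressions agree, pairing with $E$ and using $\la a,E\ra=1$ gives $f_y=0$. Hence $f=0$. This shows that (a) and (b) are equivalent.

In \eqref{key} we have $a_\tau\in\fa$ and $[Y,a]\in\fq$. Since $\gamma_\tau-R_{2n}\in\cS_-$, statement (b) holds if and only if $w_\tau=0$ and $Y\in\fm$. Assume that $w_\tau=0$. The Maurer--Cartan equation and \eqref{W} give
\[
D_yY=-U_\tau+[a,W_{2m}]=[a,\pi_\fq W_{2m}-q_\tau]\in\fl .
\]
If $Y\in\fm$, the $\fm$-component of this identity is $Y_y=0$. Then $Y=0$, and (c) follows. Conversely, (c) gives $D_yY=0$, so $Y=0$ and (b) holds.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t1}]
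By Proposition \ref{bij} and Lemma \ref{recip}, it remains to prove the following. If $w_\tau=0$, then the equation $q_\tau=\pi_\fq W_{2m}$ holds on $s=1$ if and only if it holds on $s=0$.

The linearization of \eqref{zc} at fixed $w$ is
\begin{equation}\label{lin}
D_s[a,\dot q]=D_y[w,\dot q].
\end{equation}
It is satisfied by $\dot q=q_\tau$. It is also satisfied by $\dot q=\pi_\fq W_{2m}$. Indeed, \eqref{W} and \eqref{sflow} give
\[
[a,\pi_\fq W_{2m}]=D_yW_{2m-1},\qquad [w,\pi_\fq W_{2m}]=D_sW_{2m-1},
\]
and $D_s$ commutes with $D_y$.

The difference $q_\tau-\pi_\fq W_{2m}$ thus solves a linear homogeneous system with the principal part of \eqref{diag}. The characteristic speeds are bounded, so uniqueness holds with no condition at infinity. Hence the difference vanishes on one side of the strip if and only if it vanishes on the other. On $s=0$ it equals $\bar q_\tau-\bar K^b_m[\bar q]$.
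\end{proof}

\begin{example}
Fix a positive root $\alpha$. Choose $F\in\fq_\alpha$, $J\in\fl$ and $h\in\fa$ such that, for all $c\in\fa$,
\[
[c,F]=\alpha(c)J,\qquad [c,J]=\alpha(c)F,\qquad [J,F]=h,\qquad \la h,c\ra=\alpha(c)/|\alpha|^2 .
\]
For any $w\in\mathcal C$ and $\kappa>0$, put
\[
\vartheta=\kappa\,\alpha(yE+sw)+\kappa^{2m-1}\alpha(b)\tau,\qquad Q=4\arctan e^\vartheta .
\]
Then $q=2\kappa\sech\vartheta\,F$ solves \eqref{step2}, with $g=e^{-QJ}$. One finds $W_1=\kappa^2W_{-1}$, so $W_{j+2}=\kappa^2W_j$ for all $j$ by Lemma \ref{chain}. Hence $q_\tau=\pi_\fq W_{2m}$, and the solution is admissible of every order. Formula \eqref{inv} gives, at $s=1$,
\[
xE+u=yE+w(y)-\frac2\kappa(1+\tanh\vartheta)\,h+\frac2\kappa\sech\vartheta\,F .
\]
Since $x_y=1-2\alpha(E)\alpha(E+w_y)|\alpha|^{-2}\sech^2\vartheta$, this is a smooth single-valued solution of $u_t=K^b_{2-m}$ for all times whenever
\[
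2\alpha(E)\,\alpha(E+w_y)<|\alpha|^2\qquad\text{for all }y .
\]
In rank one the inequality fails, and we get the familiar loop soliton. For $\mathfrak{sl}(3,\R)$, one of the simple roots makes an angle of at least $60^\circ$ with $E$. For that root the inequality holds whenever $w_y$ is uniformly small.
\end{example}

\section{The correspondence between the conservation laws}

The proof of Theorem \ref{t2} rests on two lemmas. The first compares the densities on the two sides of the strip.

\begin{lemma}\label{inv-lem}
Let $q$ be a solution as in Lemma \ref{strip}. If $(a,q)$ is admissible of order $n$ for one value of $s$, then it is so for all $s$, and $\int\la W_{-2n},a\ra\dd y$ is independent of $s$.
\end{lemma}

\begin{proof}
By \eqref{sflow} we have $\partial_sR_j=[\Ad_gw,R_{j-1}]$. For $j\le0$, the function $R_j$ belongs to $C^\infty([0,1],\cS)$. If this is true of $R_{j-1}$, and if $R_j\in\cS$ for one value of $s$, then integration in $s$ shows that it is true of $R_j$. The first assertion follows by induction. The second follows from the last identity in \eqref{sflow}, since $w$ is bounded.
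\end{proof}

The second lemma computes the variations. It applies to arbitrary potentials, and hence to both hierarchies.

\begin{lemma}\label{var}
Along every smooth path of potentials that are admissible of order $n$,
\[
\delta\int\la R_{2n},S\ra\dd x=(2n+1)\int\la R_{2n},\delta S\ra\dd x .
\]
\end{lemma}

\begin{proof}
By \eqref{R} and induction, the $R_j$ with $j\le2n$ are smooth paths in $\cS$. We may therefore differentiate under the integral. Define the formal series
\[
R=b+\sum_{j\le0}\lambda^jR_j\quad\text{if }n\le0,\qquad
R=b-\sum_{j\ge1}\lambda^jR_j\quad\text{if }n\ge1 .
\]
Since $[S,b+R_0]=0$, both satisfy $R_x=\lambda[S,R]$. We next solve
\begin{equation}\label{theta}
\theta_x=\lambda[S,\theta]+\lambda\,\delta S
\end{equation}
by a series with coefficients in $\cS_-$. If $n\ge1$, take $\theta=\sum_{j\ge1}\lambda^j\theta_j$ and integrate successively.

If $n\le0$, take $\theta=\sum_{j\le1}\lambda^j\Ad_g\eta_j$ with $\eta_1\in\fg_0$. Then \eqref{theta} becomes
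\[
D\eta_j=[a,\eta_{j-1}]+f_j,\qquad f_1=\Ad_g^{-1}\delta S,\qquad f_j=0\quad(j\le0).
\]
Suppose that the $\fg_0^\perp$-part of $\eta_j$ is known. The $\fg_0$-component of this equation then gives the rest of $\eta_j$ by a quadrature. The other component gives the $\fg_0^\perp$-part of $\eta_{j-1}$. So $\theta$ exists in both cases.

The series $Z=\delta R-[\theta,R]$ satisfies $Z_x=\lambda[S,Z]$. Its coefficients lie in $\cS_-$, and some of them vanish because the series is one-sided. By Lemma \ref{chain}, $\delta R=[\theta,R]$. Using also $\partial_xR_\lambda=[S,R]+\lambda[S,R_\lambda]$, we obtain
\[
\partial_x\la R_\lambda,\theta\ra=\la[S,R],\theta\ra+\lambda\la R_\lambda,\delta S\ra
=-\la\delta R,S\ra+\lambda\la R_\lambda,\delta S\ra .
\]
The coefficient of $\lambda^{2n}$ in $\la R_\lambda,\theta\ra$ is a finite sum. It involves only those $R_j$ with $2n\le j\le-1$ or $1\le j\le2n$, so it lies in $\cS$. Therefore
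\[
\int\la\delta R_{2n},S\ra\dd x=2n\int\la R_{2n},\delta S\ra\dd x,
\]
and the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t2}]
(i) The first step of the transformation preserves admissibility, and on $s=1$ we have
\[
\la R_{2n},S\ra\dd x=\la W_{-2n},a\ra\dd y .
\]
By Lemma \ref{inv-lem}, admissibility passes between $s=1$ and $s=0$, and
\[
\mathcal H_n^b(u)=-\frac1{2n+1}\int\la\bar W_{-2n},E\ra\dd y=-\bar{\mathcal H}^b_{-n}(\bar q).
\]

(ii) Apply Lemma \ref{var} with $\delta S=\partial_x\delta u$ and integrate by parts. This gives $\delta\mathcal H_n^b/\delta u=\pi\partial_xR_{2n}$. By \eqref{R} we have $\la S,\partial_xR_{2n}\ra=0$, so
\[
\la u_x,\pi\partial_xR_{2n}\ra=-\partial_x\la E,R_{2n}\ra .
\]
Consequently
\[
\mathcal K\,\pi\partial_xR_{2n}=\pi R_{2n}-\la E,R_{2n}\ra u_x=K^b_{n+1}.
\]
Moreover $[S,K_n^b]=[S,R_{2n-2}]=\partial_xR_{2n-1}$, whence
\[
\mathcal WK_n^b=\pi[S,R_{2n-1}]=\pi\partial_xR_{2n}.
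\]
On the SG side the potential is $\Ad_{\bar g}E$, and its variation is $\Ad_{\bar g}[\bar g^{-1}\delta\bar g,E]$. Lemma \ref{var} with $n=-m$ yields
\[
\delta\bar{\mathcal H}^b_m=\int\la[E,\bar W_{2m}],\bar g^{-1}\delta\bar g\ra\dd y .
\]
This is the third identity, because $[E,\bar W_{2m}]=[E,\bar K^b_m]$.

(iii) Let $I(i,j)=\int\la\partial_xR^b_i,R^c_j\ra\dd x$. By (ii) and the relation $\la S,\partial_xR^b_{2n}\ra=0$, the time derivative of $\mathcal H_n^b$ is $I(2n,2k)$. Whenever $R^b_{i-1}\in\cS$, the recursion \eqref{R} gives
\[
I(i,j)=\int\la[S,R^b_{i-1}],R^c_j\ra\dd x=-\int\la R^b_{i-1},\partial_xR^c_{j+1}\ra\dd x=I(i-1,j+1).
\]
Hence $I(2n,2k)=I(0,2n+2k)$. Since $\Ad_gb$ commutes with $S$, it is orthogonal to $\partial_xR_j^c$. Therefore
\[
I(0,2n+2k)=\int\partial_x\la\Ad_gb,R^c_{2n+2k}\ra\dd x=0,
\]
where the last equality uses admissibility of order $n+k$.
\end{proof}

By part (i), the Hamiltonians $\mathcal H^b_n$ do not depend on $w$. Theorem \ref{t1} supplies the integrals of motion that do. For every smooth function $\phi$ on $\fa^+$ with $\phi(E)=0$, the local functional
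\[
\int\la\hat a,E\ra\,\phi\Big(\frac{\hat a}{\la\hat a,E\ra}\Big)\dd x=\int\phi(E+w_y)\dd y
\]
is conserved by all flows \eqref{hie-sp}. These functionals vanish identically in rank one.

\begin{thebibliography}{99}

\bibitem{bps} I. Bakas, Q-H. Park, and H.-J. Shin, Lagrangian formulation of symmetric space sine-Gordon models, {\it Phys. Lett. B}, {\bf 372} (1996), 45--52.

\bibitem{bru} J.C. Brunelli, The short pulse hierarchy, {\it J. Math. Phys.}, {\bf 46} (2005), 123507.

\bibitem{ch} R. Courant and D. Hilbert, Methods of Mathematical Physics, Vol.~II, Interscience, New York, 1962.

\bibitem{dm} A. Dimakis and F. M\"uller-Hoissen, Bidifferential calculus approach to AKNS hierarchies and their solutions, {\it SIGMA}, {\bf 6} (2010), 055.

\bibitem{ds} V.G. Drinfeld and V.V. Sokolov, Lie algebras and equations of Korteweg--de Vries type, {\it J. Soviet Math.}, {\bf 30} (1985), 1975--2036.

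\bibitem{feng} B.-F. Feng, Complex short pulse and coupled complex short pulse equations, {\it Physica D}, {\bf 297} (2015), 62--75.

\bibitem{fgz} G.S. Fran\c{c}a, J.F. Gomes, and A.H. Zimerman, The higher grading structure of the WKI hierarchy and the two-component short pulse equation, arXiv:1206.2855.

\bibitem{ggk} V.S. Gerdjikov, G.G. Grahovski, and N.A. Kostov, On $N$-wave type systems and their gauge equivalent, arXiv:nlin/0111027.

\bibitem{hel} S. Helgason, Differential Geometry, Lie Groups, and Symmetric Spaces, Academic Press, New York, 1978.

\bibitem{kk} H. Kakuhata and K. Konno, A generalization of coupled integrable, dispersionless system, {\it J. Phys. Soc. Japan}, {\bf 65} (1996), 340--341.

\bibitem{kl} J. Kang and X.C. Liu, Liouville correspondence between the short-pulse hierarchy and the sine-Gordon hierarchy, arXiv preprint, January 2016.

\bibitem{kloq1} J. Kang, X.C. Liu, P.J. Olver, and C.Z. Qu, Liouville correspondence between the modified KdV hierarchy and its dual integrable hierarchy, {\it J. Nonlinear Sci.}, {\bf 26} (2016), 141--170.

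\bibitem{kloq2} J. Kang, X.C. Liu, P.J. Olver, and C.Z. Qu, Liouville correspondences between multi-component integrable hierarchies, arXiv:1805.01665.

\bibitem{kos} B. Kostant, On convexity, the Weyl group and the Iwasawa decomposition, {\it Ann. Sci. \'Ecole Norm. Sup.}, {\bf 6} (1973), 413--455.

\bibitem{len} J. Lenells, The correspondence between KdV and Camassa--Holm, {\it Int. Math. Res. Not.}, {\bf 71} (2004), 3797--3811.

\bibitem{mag} F. Magri, A simple model of the integrable Hamiltonian equation, {\it J. Math. Phys.}, {\bf 19} (1978), 1156--1162.

\bibitem{mat} Y. Matsuno, A novel multi-component generalization of the short pulse equation and its multisoliton solutions, {\it J. Math. Phys.}, {\bf 52} (2011), 123702.

\bibitem{mc} H.P. McKean, The Liouville correspondence between the Korteweg--de Vries and the Camassa--Holm hierarchies, {\it Commun. Pure Appl. Math.}, {\bf 56} (2003), 998--1015.

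\bibitem{ss} A. Sakovich and S. Sakovich, The short pulse equation is integrable, {\it J. Phys. Soc. Japan}, {\bf 74} (2005), 239--241.

\bibitem{sw} T. Sch\"afer and C.E. Wayne, Propagation of ultra-short optical pulses in cubic nonlinear media, {\it Physica D}, {\bf 196} (2004), 90--105.

\bibitem{ter1} C.-L. Terng, Soliton equations and differential geometry, {\it J. Differential Geom.}, {\bf 45} (1997), 407--445.

\bibitem{ter2} C.-L. Terng, Geometries and symmetries of soliton equations and integrable elliptic equations, arXiv:math/0212372.

\bibitem{tw} C.-L. Terng and E. Wang, Curved flats, exterior differential systems, and conservation laws, arXiv:math/0406422.

\bibitem{tu} G.-Z. Tu, The trace identity, a powerful tool for constructing the Hamiltonian structure of integrable systems, {\it J. Math. Phys.}, {\bf 30} (1989), 330--338.

\bibitem{zt} V.E. Zakharov and L.A. Takhtadzhyan, Equivalence of the nonlinear Schr\"odinger equation and the equation of a Heisenberg ferromagnet, {\it Theor. Math. Phys.}, {\bf 38} (1979), 17--23.

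\end{thebibliography}
\end{document}
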